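\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sl}{\mathfrak{sl}}

\newtheorem{dummy}{Dummy}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{cor}[dummy]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dummy]{Remark}

\begin{document}

\title{A sandwich in every prime quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebra is nondegenerate if it has no nonzero element $c$ with $(\ad c)^2=0$, and strongly prime if it is prime and nondegenerate. In characteristic zero every nondegenerate Lie algebra is known to be a subdirect product of strongly prime ones. We prove that this fails over every field of positive characteristic: there is a locally finite nondegenerate Lie algebra of dimension $\aleph_1$ with a sandwich element in each of its prime quotients. In characteristic larger than three we prove that there is no counterexample of smaller dimension.
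\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Lie algebra $L$ is {\em nondegenerate} if $(\ad c)^2\neq 0$ for each nonzero $c\in L$. It is {\em prime} if it is nonzero and no two of its nonzero ideals commute, and {\em strongly prime} if it has both properties. An ideal $P$ is called prime, or strongly prime, when $L/P$ is. Subdirect products of nondegenerate algebras are nondegenerate, and so every Lie algebra $L$ has a smallest ideal $K(L)$ with nondegenerate quotient, its {\em Kostrikin radical}.

A structure theory of nondegenerate algebras normally begins with a reduction to the prime case. For Jordan algebras such a reduction is always available, because the McCrimmon radical is the intersection of the strongly prime ideals~\cite{Zel,The}. The corresponding question for Lie algebras is whether $K(L)$ is the intersection of the strongly prime ideals of $L$. Equivalently, it asks whether every nondegenerate Lie algebra is a subdirect product of strongly prime ones.

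This question, which we understand to be due to Zelmanov, was taken up by Garc\'{\i}a and G\'omez Lozano in~\cite{GG}. They answered it affirmatively for all Lie algebras over fields of characteristic zero. They also did so for some special classes in other characteristics, including Lie algebras which arise from associative algebras. We refer to~\cite{Fer} for the surrounding theory. To our knowledge the question has remained open in positive characteristic, and our main result answers it in the negative.

Recall from~\cite{Kos} that a {\em sandwich} of $L$ is a nonzero element $c$ such that $(\ad c)^2$ and $(\ad c)(\ad z)(\ad c)$ vanish, for all $z\in L$. Outside characteristic two the first condition implies the second.

\begin{theorem}\label{thm:main}
Over every field of positive characteristic there is a locally finite, nondegenerate Lie algebra of dimension $\aleph_1$ such that each of its prime quotients contains a sandwich.
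\end{theorem}

Thus, the Kostrikin radical of this algebra is zero, and yet it has no strongly prime ideals at all. The uncountable dimension cannot be avoided, as our second result shows. That result applies, in particular, to all finitely generated Lie algebras.

\begin{theorem}\label{thm:countable}
Let $L$ be a Lie algebra of finite or countable dimension, over any field of characteristic different from two and three. Then $K(L)$ is the intersection of the strongly prime ideals of $L$.
\end{theorem}

The two excluded characteristics are true exceptions, where finitely generated counterexamples exist (Remark~\ref{rem:small}).

Our construction has a parallel in Mattarei's paper~\cite{Mat}. He showed that a certain generator $y$ of a thin Lie algebra, which at first is only known to satisfy $[zyy]=0$ for $z$ of low degree, is forced by the covering property to satisfy it for all $z$. He also explained how this sandwich records the non-classical origin of the algebra, because it passes between a loop algebra and the finite-dimensional algebra underlying it. We use a sandwich of the same kind, namely the element $y$ in the inflated graded Lie algebras of maximal class of~\cite{CMN}. We plant copies of it in a chain of finite-dimensional algebras, so that each copy satisfies the sandwich relations up to a certain stage only. Primeness then takes over the role of the covering property, and forces those relations to hold throughout.

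We prove Theorem~\ref{thm:main} in Section~\ref{sec:example}, and Theorem~\ref{thm:countable} in Section~\ref{sec:countable}. In Section~\ref{sec:prime} we answer a related question of Golubkov~\cite{Gol} on the prime radical in characteristic zero.

Iterated brackets are left-normed and written without commas, and $[ab^i]$ is short for $[ab\cdots b]$ with $i$ copies of $b$. Operators act on the right where this matters.

\section{A sandwich element in every prime quotient}\label{sec:example}

In this section $F$ is a field of characteristic $p>0$, and $q>3$ is a power of $p$. Let $O$ be the algebra of divided powers with basis $t^{(0)}=1,t^{(1)},\ldots,t^{(q-1)}$ and product
\[
t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)},
\]
which is zero when $i+j\ge q$. It has a derivation $\partial$ given by $\partial t^{(i)}=t^{(i-1)}$ and $\partial 1=0$. For a Lie algebra $H$ we form the semidirect sum
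\[
H^{\uparrow}=(H\otimes O)\oplus Fx,
\qquad\text{where }[a\otimes f,\,x]=a\otimes\partial f,
\]
and identify $H$ with its subalgebra $H\otimes 1$. This is essentially the inflation of~\cite{CMN}. For $s\in H$, the element $y=s\otimes t^{(q-1)}$ satisfies $[yx^{q-1}]=s$. If $s\neq 0$ then $y$ is a sandwich of $H^{\uparrow}$, as we will verify in greater generality in Lemma~\ref{lemma:sandwich}. Hence any element of $H$ can be made to lie in the ideal generated by a sandwich of a larger algebra.

We will alternate this operation, which creates sandwiches, with the following one, which destroys them.

\begin{lemma}\label{lemma:embedding}
Every finite-dimensional Lie algebra $H$ over $F$ embeds in a finite-dimensional simple Lie algebra $H^*$ such that $[H^*cc]\neq 0$ for each nonzero $c\in H$.
\end{lemma}

\begin{proof}
We follow Jacobson's proof of the Ado--Iwasawa theorem~\cite[Chapter~VI]{Jac}. Let $h_1,\ldots,h_r$ be a basis of $H$, and let $U$ be its enveloping algebra. Each $\ad h_i$ is a root of a monic $p$-polynomial, whose degree $d_i$ we may take larger than two. Evaluating that polynomial at $h_i$ gives a central element $z_i$ of $U$. By the Poincar\'e--Birkhoff--Witt theorem the products
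\[
z_1^{a_1}\cdots z_r^{a_r}h_1^{b_1}\cdots h_r^{b_r},
\qquad a_i\ge 0,\quad 0\le b_i<d_i,
\]
form a basis of $U$. Therefore, $V=U/(z_1,\ldots,z_r)$ is finite-dimensional, and the elements of $U$ of degree at most two are mapped injectively to $V$. In particular, $c^2\neq 0$ in $V$ for each nonzero $c\in H$.

View $V$ as a right $H$-module. In the semidirect sum $V\rtimes H$ we then have $[Vcc]\neq 0$ for each such $c$. This semidirect sum acts faithfully on $V\oplus F$. Bordering the resulting matrices with one diagonal entry to make the trace zero, and then with zeroes, we embed it in $H^*=\Sl_N(F)$ for some $N>2$ prime to $p$. This algebra is simple.
\end{proof}

Let $S_0$ be the Lie algebra with basis $s,h$ and $[sh]=s$. Define recursively
\[
S_n=(S_{n-1}^{\uparrow})^*,
\qquad\text{and set}\qquad
S=\bigcup_{n\ge 0}S_n.
\]
Then $S$ has countable dimension, and it is simple and nondegenerate because of Lemma~\ref{lemma:embedding}. For $n>0$ we write $x_n$ for the element $x$ of $S_{n-1}^{\uparrow}$, and $y_n$ for its element $s\otimes t^{(q-1)}$. Thus,
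\begin{equation}\label{eq:relations}
[y_nx_n^{q-1}]=s,\qquad [y_nh]=y_n,\qquad [x_mx_n]=0
\end{equation}
for all $m,n>0$.

No $y_n$ is a sandwich of $S$, but we now show that $y_n$ behaves like one on a part of $S$ which grows with $n$. Let $O_n$ be the copy of $O$ used in forming $S_{n-1}^{\uparrow}$. For $m\ge k\ge 0$, induction on $m$ shows that $S_m$ contains the subalgebra
\[
T_{k,m}=(S_k\otimes O_{k+1}\otimes\cdots\otimes O_m)\oplus Fx_{k+1}\oplus\cdots\oplus Fx_m.
\]
Here the elements $x_n$ commute, and $x_n$ acts on the first summand as $\partial$ on the factor $O_n$. Indeed, $T_{k,m}$ is contained in $T_{k,m-1}^{\uparrow}$ when $m>k$, and hence in $S_{m-1}^{\uparrow}$. Set $T_k=\bigcup_{m\ge k}T_{k,m}$. Because $S_k^{\uparrow}\subseteq S_{k+1}$ we have a chain of subalgebras
\[
T_0\subseteq T_1\subseteq T_2\subseteq\cdots
\]
with union $S$. Note that all the elements $x_n$ and $y_n$ belong to $T_0$.

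\begin{lemma}\label{lemma:sandwich}
If $n>k$ then $y_n$ is a sandwich of $T_k$.
\end{lemma}

\begin{proof}
As an element of $T_k$, our $y_n$ is the tensor with $s$ in the factor $S_k$, with $t^{(q-1)}$ in the factor $O_n$, and with $1$ in all other factors. For $0\le i<q$ let $J_i$ be the span of those pure tensors of $T_k$ whose factor in $O_n$ is $t^{(j)}$ for some $j\ge i$. Then $y_n\in J_{q-1}$, and $[J_iT_k]\subseteq J_{i-1}$ for $i>0$. Also, $[J_1y_n]=0$, because $t^{(j)}t^{(q-1)}=0$ for $j>0$. Since $q>3$, both $[T_ky_n]\subseteq J_{q-2}$ and $[T_ky_nT_k]\subseteq J_{q-3}$ are contained in $J_1$. Hence both are centralized by $y_n$.
\end{proof}

Our Lie algebra will consist of $S$-valued functions of positive integer variables. There will be uncountably many variables, and they are required to take distinct values. This device is borrowed from set theory, where it is used to collapse an uncountable cardinal.

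Let $\Omega$ be a set of cardinality $\aleph_1$. For each finite subset $A$ of $\Omega$, let $X_A$ be the set of injective maps $\nu$ from $A$ to the positive integers. If $A\subseteq B$ then restriction maps $X_B$ onto $X_A$, and so we may identify each function on $X_A$ with a function on $X_B$. With these identifications the $F$-valued functions on the various sets $X_A$ form a commutative $F$-algebra. The $S$-valued functions form a Lie algebra over it, which contains $S$ as the constant functions. All operations are pointwise.

For $\alpha\in\Omega$ and $n>0$ define functions on $X_{\{\alpha\}}$ by
\[
e_{\alpha,n}(\nu)=
\begin{cases}
1&\text{if $\nu(\alpha)=n$,}\\
0&\text{otherwise,}
\end{cases}
\qquad
\hat x_\alpha(\nu)=x_{\nu(\alpha)},
\qquad
\hat y_\alpha(\nu)=y_{\nu(\alpha)}.
\]
Because our maps $\nu$ are injective we have
\begin{equation}\label{eq:orthogonal}
e_{\alpha,n}\,e_{\beta,n}=0\qquad\text{for $\alpha\neq\beta$.}
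\end{equation}
Let $R$ be the unital $F$-algebra generated by all the $e_{\alpha,n}$. Let $L$ be the Lie $R$-algebra generated by $S$ and all the $\hat x_\alpha$ and $\hat y_\alpha$. From now on we regard $L$ as a Lie algebra over $F$.

\begin{lemma}\label{lemma:L}
The Lie algebra $L$ is nondegenerate, locally finite, and of dimension $\aleph_1$. Each element of $L$ takes all its values in a single $T_k$.
\end{lemma}

\begin{proof}
Let $f\in L$ take a nonzero value $c$. There is $z\in S$ with $[zcc]\neq 0$, and then $[zff]\neq 0$ for the constant function $z$. Hence $L$ is nondegenerate.

The functions which take all their values in some $T_k$ form a Lie $R$-algebra. It contains the generators of $L$, and this proves the last assertion.

The dimension of $L$ is at most $\aleph_1$, because $L$ is generated over $F$ by $\aleph_1$ elements. Equality holds because the elements $e_{\alpha,1}s$ are linearly independent.

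Finally, any finite subset of $L$ can be obtained from $S_k$ and from the $\hat x_\alpha$, $\hat y_\alpha$, $e_{\alpha,n}$ with $\alpha\in A$ and $n\le k$, for some $k$ and some finite set $A$. Partition $X_A$ into finitely many classes according to the values of those $e_{\alpha,n}$. It suffices to show that, on each class, the restrictions of $S_k$ and of those $\hat x_\alpha$ and $\hat y_\alpha$ generate a finite-dimensional algebra.

Fix a class, and let $A'$ consist of those $\alpha\in A$ with $\nu(\alpha)>k$ on it. For $\alpha\in A\setminus A'$ the functions $\hat x_\alpha$ and $\hat y_\alpha$ are constant on the class, with values in $S_k$. Consider the finite-dimensional Lie algebra
\[
W=\Bigl(S_k\otimes\bigotimes_{\alpha\in A'}O\Bigr)\oplus\bigoplus_{\alpha\in A'}F\partial_\alpha,
\]
where the $\partial_\alpha$ commute, and each acts as $\partial$ on its own factor. Each $\nu$ in the class gives an embedding $\iota_\nu\colon W\to T_k$, which sends the factor indexed by $\alpha$ to $O_{\nu(\alpha)}$, and $\partial_\alpha$ to $x_{\nu(\alpha)}$. Each of our restricted generators has the form $\nu\mapsto\iota_\nu(w)$ for a fixed $w\in W$. Hence they all lie in a homomorphic image of $W$.
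\end{proof}

It remains to find the sandwiches. Informally, a prime ideal can assign each positive integer to at most one variable, and so it must send some variable to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a prime ideal of $L$. For a fixed $n$, the ideals $e_{\alpha,n}L$ commute in pairs by Equation~\eqref{eq:orthogonal}. Hence all of them lie in $P$, with at most one exception. Because $\Omega$ is uncountable, there is $\alpha\in\Omega$ such that
\[
e_{\alpha,n}L\subseteq P\qquad\text{for all $n$.}
\]
We claim that the image of $\hat y_\alpha$ is a sandwich of $L/P$.

Let $f,g\in L$, and choose $k$ such that both take their values in $T_k$. According to Lemma~\ref{lemma:sandwich}, the functions
\[
[f\hat y_\alpha\hat y_\alpha]\qquad\text{and}\qquad[f\hat y_\alpha g\hat y_\alpha]
\]
vanish wherever $\nu(\alpha)>k$. Thus, they are left unchanged under multiplication by $e_{\alpha,1}+\cdots+e_{\alpha,k}$, and so they belong to $P$.

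Suppose now that $\hat y_\alpha\in P$. By Equation~\eqref{eq:relations} we have $s=[\hat y_\alpha\hat x_\alpha^{q-1}]\in P$, and hence $S\subseteq P$ because $S$ is simple. Consequently, $P$ contains $RS=[RS,S]$, and it contains $R\hat y_\beta=[R\hat y_\beta,h]$ for every $\beta\in\Omega$. Then $L/P$ is generated by the images of the subspaces $R\hat x_\beta$, and so it is abelian. This contradicts primeness. Our claim follows, and together with Lemma~\ref{lemma:L} it proves the theorem.
\end{proof}

Some authors call a Lie algebra of characteristic two nondegenerate when it has no sandwiches, which is weaker than our definition. Theorem~\ref{thm:main} gives a counterexample under either convention.

\begin{rem}\label{rem:rings}
Let $\Phi$ be a commutative ring with identity. Then the Kostrikin radical of every Lie $\Phi$-algebra is the intersection of its strongly prime ideals if and only if $\Phi$ is a $\Q$-algebra. In fact, any other nonzero ring has a residue field of positive characteristic, to which Theorem~\ref{thm:main} applies. If $\Phi$ is a $\Q$-algebra, then a $\Q$-ideal $P$ with nondegenerate quotient is a $\Phi$-ideal, because $\Phi P/P$ is central. Primeness over $\Q$ and over $\Phi$ are also equivalent, and so the theorem of~\cite{GG} applies.
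\end{rem}

\section{Lie algebras of countable dimension}\label{sec:countable}

If we perform the above construction with a countable set $\Omega$, then there are injective maps from all of $\Omega$ to the positive integers. Evaluation at those maps presents $L$ as a subdirect product of copies of $S$. The proof of Theorem~\ref{thm:countable} rests on a similar principle: countably many potential sandwiches can be dealt with one at a time.

We first need to know that a sandwich which acts nontrivially on an ideal produces a sandwich inside that ideal. The next lemma and its corollary are essentially known, see~\cite{FGG,Fer}, and the calculations go back to Kostrikin~\cite{Kos} and Benkart~\cite{Ben}. We include proofs, as this is the only place where the characteristic matters.

\begin{lemma}\label{lemma:ideal}
Let $M$ be a Lie algebra of characteristic different from two and three, and let $I$ be an ideal which contains no sandwich of $M$. Then every sandwich $c$ of $M$ centralizes $I$.
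\end{lemma}

\begin{proof}
We write capital letters for adjoint maps, so that $uA=[ua]$. Thus, $C^2=0$, and $CZC=0$ for all $z\in M$. Take $a\in I$ and set $b=[ca]$. From $B=CA-AC$ we find $B^2=-CA^2C$, and then $B^3=0$.

For $z\in M$, expanding $\ad[zbbb]=0$ gives $3B^2ZB=3BZB^2$. Hence $B^2ZB=BZB^2$ and $B^2ZB^2=0$. Consequently,
\begin{equation}\label{eq:Jordan}
\bigl(\ad[zbb]\bigr)^2=(ZB^2-2BZB+B^2Z)^2=B^2Z^2B^2,
\end{equation}
because the only other terms which survive add up to $(-2+4-2)BZB^2ZB=0$. Next, we have
\[
0=C\bigl(\ad[ca^4]\bigr)C=\sum_{i=0}^{4}(-1)^i\binom{4}{i}CA^iCA^{4-i}C=6\,CA^2CA^2C.
\]
Therefore, $B^2A^2B^2=CA^2CA^2CA^2C=0$. According to Equation~\eqref{eq:Jordan}, the adjoint map of $[abb]=[caaac]$ has square zero. This element lies in $I$, and so it vanishes.

The trilinear expression $[cuvwc]$ is symmetric in $u,v,w$, because $[c[uv]wc]$ and $[cu[vw]c]$ vanish. We have just shown that it is zero when $u=v=w\in I$. Because $6$ is invertible, it is zero for all $u,v,w\in I$. In particular, $[ubb]=[cuaac]=0$ for all $u\in I$.

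Thus, $B^2$ maps $M$ into $I$ and annihilates $I$, whence $B^2Z^2B^2=0$ for all $z\in M$. Using Equation~\eqref{eq:Jordan} and the hypothesis on $I$ again, we obtain $[zbb]=0$ for all $z\in M$. Because $b\in I$ we conclude that $b=0$.
\end{proof}

Note that a nondegenerate Lie algebra has no nonzero abelian ideal, because each element $c$ of an abelian ideal satisfies $(\ad c)^2=0$.

\begin{cor}\label{cor:centralizer}
Let $I$ be an ideal of a nondegenerate Lie algebra $L$, of characteristic different from two and three. Then $L/C_L(I)$ is nondegenerate.
\end{cor}

\begin{proof}
The ideal $I\cap C_L(I)$ is abelian, and hence zero. Thus, $I$ embeds in $M=L/C_L(I)$. If $b\in I$ satisfies $[Lbb]\subseteq C_L(I)$ then $[Lbb]=0$, and so $b=0$. Hence Lemma~\ref{lemma:ideal} applies to $M$ and the image of $I$. It shows that $[Lcc]\subseteq C_L(I)$ implies $[cI]\subseteq I\cap C_L(I)=0$, that is, $c\in C_L(I)$.
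\end{proof}

We can now deal with countable fields. The argument combines the classical construction of prime ideals from $m$-sequences with an enumeration of the whole algebra.

\begin{lemma}\label{lemma:countable}
Let $L$ be a nondegenerate Lie algebra of characteristic different from two and three, which is at most countable as a set. For each nonzero $a\in L$ there is a strongly prime ideal of $L$ which does not contain $a$.
\end{lemma}

\begin{proof}
List the elements of $L$ as $c_0,c_1,c_2,\ldots$, allowing repetitions. Let $J_n$ be the ideal generated by $[Lc_nc_n]$. Starting with $a_0=a$, we define nonzero elements $a_n$ recursively. Let $I_n$ be the ideal generated by $a_n$. Set $N_n=I_n\cap J_n$ if this intersection is nonzero, and $N_n=I_n$ otherwise. The ideal $N_n$ is not abelian, and we let $a_{n+1}$ be any nonzero element of $[N_nN_n]$.

By Zorn's lemma there is an ideal $P$ which is maximal subject to containing none of the $a_n$. Any two ideals properly containing $P$ both contain $I_n$ for some $n$, because the $I_n$ form a descending chain. Their product then contains $a_{n+1}$, and so it does not lie in $P$. Hence $P$ is prime.

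Suppose that $[Lc_nc_n]\subseteq P$ for some $n$, whence $J_n\subseteq P$. Because $a_{n+1}\notin P$ we must have $I_n\cap J_n=0$, and so $J_n\subseteq C_L(I_n)$. Corollary~\ref{cor:centralizer} now yields $c_n\in C_L(I_n)$. The ideals $C_L(I_n)$ and $I_n$ commute, and the latter is not contained in $P$. Therefore $C_L(I_n)\subseteq P$, and $c_n\in P$. This shows that $L/P$ is nondegenerate.
\end{proof}

Over an uncountable field we cannot list the elements of $L$. However, within a finite-dimensional subspace the property of being a sandwich is decided by finitely many of the relations $[zcc]=0$, and this allows us to descend to a countable subfield.

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Every strongly prime ideal contains $K(L)$, and so we may assume that $L$ is nondegenerate. Given a nonzero $a\in L$, we look for a strongly prime ideal which does not contain it.

Fix a basis of $L$ over its base field $F$. Choose an at most countable subfield $F_0$ of $F$ which contains the structure constants and the coordinates of $a$, and which has the following property: every finite system of polynomial equations and inequations over $F_0$ which has a solution in $F$ has one in $F_0$. To obtain such a field, start with the field generated by the required constants, adjoin a solution of each of the countably many solvable systems over it, repeat this countably many times, and take the union.

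The $F_0$-span $L_0$ of our basis is nondegenerate, because it spans $L$. By Lemma~\ref{lemma:countable} it has a strongly prime ideal $P_0$ with $a\notin P_0$. Set $M=L_0/P_0$, and let $P$ be the $F$-span of $P_0$. Then $a\notin P$ and $L/P\cong M\otimes_{F_0}F$. We show that this algebra is strongly prime.

Suppose it has a sandwich $c=\sum_{i=1}^{r}m_i\otimes\lambda_i$, where the $m_i\in M$ are linearly independent. The conditions $[zcc]=0$ for $z\in M$ amount to the vanishing at $(\lambda_1,\ldots,\lambda_r)$ of a set of quadratic forms over $F_0$. Those forms span a finite-dimensional space, and so finitely many of them imply the rest. By our choice of $F_0$ they have a nontrivial common zero in $F_0^r$. This gives a sandwich of $M$, which is impossible.

Similarly, two nonzero elements $u,v$ of $M\otimes_{F_0}F$ generate commuting ideals precisely when
\[
[uz_1\cdots z_kv]=0\qquad\text{for all $k\ge 0$ and all $z_1,\ldots,z_k\in M$.}
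\]
These are bilinear equations over $F_0$ in the finitely many coordinates of $u$ and $v$, and again finitely many of them suffice. A solution with $u,v\neq 0$ over $F$ would give one over $F_0$, against the primeness of $M$.
\end{proof}

The following remark shows that the restriction on the characteristic belongs to Theorem~\ref{thm:countable} itself, and not just to its proof.

\begin{rem}\label{rem:small}
Suppose $I$ is a finite-dimensional nondegenerate simple Lie algebra, with a nonzero derivation $D$ such that $D^2=0$ and $D(\ad z)D=0$ for all $z\in I$. Let the free Lie algebra $\mathfrak f$ on two generators $u,v$ act on $I$, with $u$ acting as $D$ and $v$ as zero. The semidirect sum $L=I\rtimes\mathfrak f$ is finitely generated, and it is nondegenerate because $I$ and $\mathfrak f$ are. The kernel $N$ of the action is an ideal of $L$ which commutes with $I$. Hence a prime ideal $P$ which does not contain $I$ must contain $N$. It cannot contain $u$, because $[Iu]\neq 0$ and $P\cap I=0$. The image of $u$ is a sandwich of $L/N=I\rtimes Fu$, and hence of $L/P$. Consequently, every strongly prime ideal of $L$ contains $I$.

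In characteristic two we may take for $I$ the space $F^3$ with the cross product. Then $(\ad w)^2$ is the map $z\mapsto(z\cdot w)w+(w\cdot w)z$, which is nonzero for $w\neq 0$, and is a derivation, being the square of one. For $w=(1,1,0)$ it is $z\mapsto(z\cdot w)w$, and this has the properties required of $D$.

In characteristic three we may take $I=\mathfrak{psl}_3(F)$. This is the seven-dimensional ideal generated by the short root elements in the Chevalley algebra of type $G_2$, see~\cite[Section~4.4]{Str}, and its weights are zero and the short roots. A long root element acts on it as a nonzero derivation $D$. We have $D^2=0$ because no two of those weights differ by twice a long root, and in odd characteristic this implies $D(\ad z)D=0$. To see that $I$ is nondegenerate we may assume $F$ algebraically closed. The elements $c$ with $(\ad c)^2=0$ form a closed cone which is stable under $\mathrm{SL}_3$. If this cone were nonzero, then by Borel's fixed point theorem it would contain the highest weight vector $E_{13}$ of the irreducible module $I$. However, $[E_{31}E_{13}E_{13}]=-2E_{13}\neq 0$.
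\end{rem}

\section{Sandwich elements and the prime radical}\label{sec:prime}

We end with the {\em prime radical} of a Lie algebra, which is the intersection of all its prime ideals. For this to be a radical in the sense of Kurosh and Amitsur, it must contain every ideal which equals its own prime radical. Golubkov proved in~\cite[Theorem~3.13]{Gol} that the prime radical is not such a radical for Lie algebras over a ring which is not a $\Q$-algebra, and he left open the case of fields of characteristic zero.

The construction $H^{\uparrow}$ of Section~\ref{sec:example} needs positive characteristic, but it has a substitute in which $O$ is replaced with a Grassmann algebra. The primeness of Grassmann algebras with a shift derivation, which we need here, was exploited by Pogudin in~\cite{Pog}. We give a direct argument for it.

\begin{theorem}\label{thm:prime}
Over every field of characteristic zero there is a prime Lie algebra with a nonzero ideal $I$ which is a sum of abelian ideals of $I$. In particular, the prime radical is not a radical in the sense of Kurosh and Amitsur.
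\end{theorem}

\begin{proof}
Let $\Lambda$ be the exterior algebra on $\xi_0,\xi_1,\ldots$, with the derivation $\partial$ such that $\partial\xi_i=\xi_{i+1}$. Let $E$ be the commutative subalgebra spanned by the monomials of positive even degree. Then $I=\Sl_2\otimes E$ is the sum of its abelian ideals $\Sl_2\otimes(E\cap\xi_i\Lambda)$. Thus, $I$ is spanned by sandwiches, and it has no prime quotient. We show that $L=I\rtimes F\partial$ is prime.

We claim that, for nonzero $u,v\in E$, we have $u\,\partial^Nv\neq 0$ for some $N$. Choose $r$ such that $u$ involves only $\xi_0,\ldots,\xi_{r-1}$. By considering the terms of lowest degree in those variables, we see that it suffices to find $N$ such that $\partial^Nv$ has a monomial involving none of them. For this purpose we may assume $v$ homogeneous, of degree $k$. Identify $\xi_{i_1}\cdots\xi_{i_k}$ with the alternating polynomial $\det(t_a^{i_b})$ in $t_1,\ldots,t_k$. Then $\partial$ becomes multiplication by $\sigma=t_1+\cdots+t_k$. Write $D_a$ for differentiation with respect to $t_a$. If no $\sigma^Nv$ had a monomial with all exponents at least $r$, then $\prod_aD_a^r$ would annihilate the power series $\exp(\sigma)v$. However, it maps that series to $\exp(\sigma)\prod_a(1+D_a)^rv$, which is nonzero. This proves the claim.

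Let $e,f,h$ be the standard basis of $\Sl_2$, and let $J$ be a nonzero ideal of $L$. We repeatedly take brackets with elements $g\otimes w$, where $g\in\Sl_2$ and $w$ is each time a product of two variables not met before. Starting from a nonzero element of $J$, one such bracket with a suitable $g$ gives a nonzero element of $J\cap I$. Continuing with $g=e$ for as long as the result is nonzero, we reach an element $e\otimes u\neq 0$ of $J$. One more bracket, with $g=f$, gives an element $h\otimes v\neq 0$ of $J$.

Consequently, given nonzero ideals $J_1$ and $J_2$ of $L$, there are nonzero $u,v\in E$ such that $e\otimes u\in J_1$, and $h\otimes\partial^Nv\in J_2$ for all $N$. Their bracket is $-2e\otimes u\,\partial^Nv$, which is nonzero for some $N$.
\end{proof}

\begin{thebibliography}{FGG04}

\bibitem[Ben77]{Ben}
G.~Benkart, \emph{On inner ideals and ad-nilpotent elements of Lie algebras}, Trans. Amer. Math. Soc. \textbf{232} (1977), 61--81.

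\bibitem[CMN97]{CMN}
A.~Caranti, S.~Mattarei, and M.~F. Newman, \emph{Graded Lie algebras of maximal class}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4021--4051.

\bibitem[Fer19]{Fer}
A.~Fern\'andez L\'opez, \emph{Jordan structures in Lie algebras}, Mathematical Surveys and Monographs, vol.~240, Amer. Math. Soc., 2019.

\bibitem[FGG04]{FGG}
A.~Fern\'andez L\'opez, E.~Garc\'{\i}a, and M.~G\'omez Lozano, \emph{The Jordan socle and finitary Lie algebras}, J. Algebra \textbf{280} (2004), 635--654.

\bibitem[GG11]{GG}
E.~Garc\'{\i}a and M.~G\'omez Lozano, \emph{A characterization of the Kostrikin radical of a Lie algebra}, J. Algebra \textbf{346} (2011), 266--283.

\bibitem[Gol26]{Gol}
A.~Yu. Golubkov, \emph{Algebraic derivations and radicals of automorphism groups of algebras}, preprint, 2026, arXiv:2609.38188.

\bibitem[Jac62]{Jac}
N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

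\bibitem[Kos90]{Kos}
A.~I. Kostrikin, \emph{Around Burnside}, Springer, 1990.

\bibitem[Mat21]{Mat}
S.~Mattarei, \emph{A sandwich in thin Lie algebras}, arXiv preprint, February 2021.

\bibitem[Pog14]{Pog}
G.~A. Pogudin, \emph{Prime differential nilalgebras exist}, Moscow Univ. Math. Bull. \textbf{69} (2014).

\bibitem[Str04]{Str}
H.~Strade, \emph{Simple Lie algebras over fields of positive characteristic. I}, de Gruyter, 2004.

\bibitem[The85]{The}
A.~Thedy, \emph{$z$-closed ideals of quadratic Jordan algebras}, Comm. Algebra \textbf{13} (1985), 2537--2565.

\bibitem[Zel84]{Zel}
E.~I. Zelmanov, \emph{Characterization of the McCrimmon radical}, Sibirsk. Mat. Zh. \textbf{25} (1984), no.~5, 190--192.

\end{thebibliography}

\end{document}
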